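# The Calderón–Stein Theorem for Mollifiers: Almost Everywhere and Level-Set Littlewood–Paley Characterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi\in C_c^\infty(\mathbb R^n)$ have integral one, and let $u(y,t)=f*\phi_t(y)$, where $f$ is an arbitrary distribution. For radial $\phi$, we determine exactly when $u$ obeys the theorem of Calderón and Stein on harmonic functions. Nontangential boundedness, nontangential convergence and finiteness of the Lusin area integral are equivalent almost everywhere, for every $f$, if and only if $\Phi(r)=\sup_{|\xi|\ge r}|\widehat\phi(\xi)|$ satisfies $\Phi(Kr)\le\Phi(r)/r$ for some $K$ and all large $r$. This condition is also equivalent to a Caccioppoli inequality, and to the Fefferman–Stein comparison of the area function with the maximal function at each level. The standard bump function satisfies it, while for some nonnegative radial $\phi$ even the local Fatou theorem fails. As applications, we compare level sets in ball quasi-Banach function spaces and determine how the boundary behavior depends on $\phi$.

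*Mathematics Subject Classification.* Primary 42B25; Secondary 42B30, 42B35, 46F10.

*Key words and phrases.* Lusin area function, nontangential maximal function, local Fatou theorem, mollifier, weak Hardy space, ball quasi-Banach function space.

**Contents.** 1 Introduction. 2 Preliminaries. 3 Almost everywhere and level-set characterizations. 4 Characterization of the admissible mollifiers. 5 Applications.

## 1 Introduction

The Littlewood–Paley theory of Hardy spaces has a local part and a global part. The local part began with Privalov, Marcinkiewicz, Zygmund and Spencer, and was completed by Calderón [2] and Stein [16]. For a harmonic function on the upper half-space, nontangential boundedness, existence of a nontangential limit and finiteness of the area integral are equivalent at almost every boundary point. Fefferman and Stein [9] and Burkholder and Gundy [1] made this quantitative. Under a normalization at infinity, the area function $S$ and the nontangential maximal function $N$ satisfy

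$$
\int_{\mathbb R^n}\min\{S,\lambda\}^2\,dx\sim\int_{\mathbb R^n}\min\{N,\lambda\}^2\,dx\qquad\text{for every }\lambda>0. \tag{1.1}
$$

The global part consists of norm equivalences such as $\|S\|_{L^p}\sim\|N\|_{L^p}$.

A central discovery of [9] is that the global part does not depend on harmonicity. The Poisson kernel may be replaced by any Schwartz function with integral one. Sawano et al. [15] extended this theory to ball quasi-Banach function spaces $X$; see also [4]. Wang, Yang, Yuan and Zhang [19], continuing [21], treated the weak Hardy spaces $WH_X(\mathbb R^n)$. Their area function theorem compares

$$
\sup_{\lambda>0}\lambda\|\mathbf 1_{\{S>\lambda\}}\|_X\qquad\text{with}\qquad\sup_{\lambda>0}\lambda\|\mathbf 1_{\{N>\lambda\}}\|_X
$$

under very weak assumptions on the kernel. This leads to a more basic question. Can the level sets be compared one level at a time, and do $\{S=\infty\}$ and $\{N=\infty\}$ agree? In other words, is the local part also independent of harmonicity?

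The extensions known to us do not answer this. Some use a differential equation [7] or the Laplacian of the function [10]. Fatou theorems for general approximate identities, such as [3, 12], concern integrable data. The recent local estimates of Conde Alonso, Lorist and Rey [6] and Di Plinio [8] use, in the Euclidean setting, the grand maximal function. That function can be infinite everywhere while the maximal function of one kernel is finite almost everywhere (Remark 5.4).

In this article, we answer the question for all radial $\phi\in C_c^\infty(\mathbb R^n)$, and for all real $\phi\in C_c^\infty(\mathbb R)$, with integral one. Let

$$
\Phi(r):=\sup_{|\xi|\ge r}|\widehat\phi(\xi)|.
$$

We prove that the Calderón–Stein theorem holds for $f*\phi_t$, for every distribution $f$, **if and only if** there exists $K>1$ such that

$$
\Phi(Kr)\le\frac{\Phi(r)}{r}\qquad\text{for all sufficiently large }r. \tag{F}
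$$

The same condition characterizes (1.1) and Caccioppoli's inequality (Theorems 3.1 and 4.1). When it fails, there is an $f$ for which $f*\phi_t$ is nontangentially bounded almost everywhere and has infinite area integral everywhere. We also construct a nonnegative radial $\phi$ for which nontangential boundedness does not imply nontangential convergence (Theorem 4.2).

Without any symmetry of $\phi$, Caccioppoli's inequality is still sufficient, (F) is still necessary, and a smoothed local Fatou theorem always holds (Theorem 3.2). We do not obtain an exact criterion for such general $\phi$, nor for the local Fatou theorem taken alone.

Section 2 contains definitions and standard estimates.

In Section 3, we decompose a distribution using only the maximal function of one kernel, and deduce the positive results. The decomposition is in the spirit of the splitting theorems of Marcinkiewicz and of Stein and Zygmund [18]. It uses a factorization from Rychkov's local reproducing formula [14].

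In Section 4, we show that (F) allows one to write the derivatives of $\phi$ as combinations of dilates of $\phi$ with compactly supported coefficients. The tools are Richardson-type extrapolation and cutoffs of the kind used for analytic wave front sets [11]. The counterexamples come from hiding large, rapidly oscillating waves in thin slabs.

Section 5 gives applications and examples.

We end with notation. The symbols $\mathcal D$, $\mathcal D'$, $\mathcal E'$ and $\mathcal S'$ denote, respectively, $C_c^\infty(\mathbb R^n)$, the distributions, the compactly supported distributions and the tempered distributions. We put $\psi_t:=t^{-n}\psi(\cdot/t)$ and $\widehat\psi(\xi):=\int e^{-ix\cdot\xi}\psi(x)\,dx$. The Hardy–Littlewood maximal operator is $\mathcal M$. A weight $w$ belongs to $A_1$ if $\mathcal Mw\le[w]_{A_1}w$ almost everywhere. Constants in $\lesssim$ and $\sim$ may depend on $n$, on fixed test functions and apertures, and on an upper bound for $[w]_{A_1}$. Unless indicated, they do not depend on $f$ or $\lambda$.

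## 2 Preliminaries

**Definition 2.1.** A *mollifier* is a complex-valued $\phi\in\mathcal D$, supported in the closed unit ball, with $\int\phi=1$. It is *isotropic* if $|\widehat\phi|$ is radial.

Fix a mollifier $\phi$. For $f\in\mathcal D'$, let $u(y,t)=u_f(y,t):=f*\phi_t(y)$. Let $\nabla$ be the gradient in $(y,t)$. For $a\ge1$ and $h\in(0,\infty]$, put

$$
\Gamma_a^h(x):=\{(y,t):|y-x|<at,\ 0<t<h\},
$$

$$
N_af(x):=\sup_{\Gamma_a^\infty(x)}|u|,\qquad S_a^hf(x):=\Big(\iint_{\Gamma_a^h(x)}|t\nabla u|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
$$

We omit $a$ when $a=1$, and $h$ when $h=\infty$. Define

- $\mathcal B(f)$ as the set of $x$ such that $u$ is bounded on $\Gamma^1(x)$;
- $\mathcal L(f)$ as the set of $x$ such that $u$ has a finite limit at $(x,0)$ within every cone $\Gamma_a(x)$;
- $\mathcal A(f)$ as the set of $x$ such that $S^1f(x)<\infty$.

**Remark 2.2.** (i) These three sets depend only locally on $f$, and $\mathcal L(f)\subset\mathcal B(f)$. To compare them, we may therefore assume $f\in\mathcal E'$. In that case $|u|+|t\nabla u|\le C_{f,h}t^{-n}$ for $t\ge h$. Hence $\mathcal B(f)=\{Nf<\infty\}$, $\mathcal A(f)=\{Sf<\infty\}$, and $N_af(x)=O(|x|^{-n})$ as $|x|\to\infty$.

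(ii) We have $t\nabla u=f*\theta_t$, where $\theta:=(\partial_1\phi,\dots,\partial_n\phi,-\operatorname{div}(x\phi))$. Each component of $\theta$ has integral zero.

(iii) The class $\{u_f:f\in\mathcal D'\}$ is invariant under the maps $(y,t)\mapsto(y_0+t_0y,t_0t)$. So an estimate at $(0,1)$ that holds for all $f$ can be moved to any point.

Let $W_K(y,t):=\{(z,s):|z-y|<Kt,\ t/K<s<Kt\}$ and $W_K:=W_K(0,1)$. Then

$$
W_K(y,t)\subset\Gamma_{K(K+b)}^h(x)\qquad\text{whenever }(y,t)\in\Gamma_b^{h/K}(x). \tag{2.1}
$$

**Assumption 2.3** (Caccioppoli's inequality). There exists $K\ge2$ such that, for every $f\in\mathcal D'$,

$$
\|\nabla u_f\|_{L^2(W_2)}\le K\|u_f\|_{L^2(W_K)}. \tag{C}
$$

**Lemma 2.4.** *Assume* (C). *For every $m\ge0$ there exists $K$ such that $|\nabla^mu_f(0,1)|\le K\|u_f\|_{L^2(W_K)}$ for all $f$. Moreover, for some $K$,*

$$
|t\nabla u(y,t)|^2\le K\iint_{W_K(y,t)}|s\nabla u(z,s)|^2\frac{dz\,ds}{s^{n+1}}. \tag{2.2}
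$$

*Proof.* By Remark 2.2(iii) and a finite covering, for every $L$ there is $L'$ with $\|\nabla u\|_{L^2(W_L)}\lesssim\|u\|_{L^2(W_{L'})}$. The vector fields $Z_j:=\partial_{y_j}$ and $Z_0:=y\cdot\nabla_y+t\partial_t$ span the tangent space at every point. They preserve our class, since $Z_ju_f=u_{\partial_jf}$ and $Z_0u_f=u_{x\cdot\nabla f}$.

By induction, each Sobolev norm of $u$ on $W_2$ is bounded by a constant times $\|u\|_{L^2(W_K)}$ for some $K$. The Sobolev embedding gives the first assertion. Applying it with $m=0$ to $Z_0u,\dots,Z_nu$ and rescaling gives (2.2). ∎

The next lemma is the usual density argument; compare [5]. For a measurable set $G$, let $G_a^h$ be the closed set of all $x$ such that

$$
|B(y,t)\cap G|\ge\tfrac12|B(y,t)|\qquad\text{for every }(y,t)\in\Gamma_a^h(x).
$$

Let $\Omega_a^h$ be the union of the cones $\Gamma_a^h(x)$ over $x\in G_a^h$.

**Lemma 2.5.** *Let $w\in A_1$ and $a\ge1$.*

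(i) *Every density point of $G$ lies in $G_a^{1/k}$ for some $k\in\mathbb N$. Also, $w(\mathbb R^n\setminus G_a^\infty)\lesssim w(\mathbb R^n\setminus G)$.*

(ii) *Uniformly in $G$ and $h$,*

$$
\int_{G_a^h}(S_a^hf)^2w+\iint_{\Omega_a^h}|t\nabla u|^2\,w(B(y,t))\frac{dy\,dt}{t^{n+1}}\lesssim\int_G(Sf)^2w.
$$

(iii) *We have $\int\min\{N_af,\lambda\}^2w\lesssim\int\min\{Nf,\lambda\}^2w$. If $f\in\mathcal E'$, then $N_af<\infty$ almost everywhere on $\mathcal B(f)$.*

*Proof.* Suppose that $(y,t)\in\Gamma_a(x)$ and $|B(y,t)\cap G|<\frac12|B(y,t)|$. Then the complement of $G$ fills more than a fraction $\frac12(a+1)^{-n}$ of $B(x,(a+1)t)$. At a density point this is impossible for small $t$. The second part of (i) follows from the weak type $(1,1)$ of $\mathcal M$ with respect to $w$.

For $(y,t)\in\Omega_a^h$, the $A_1$ condition gives $w(B(y,at))\lesssim w(B(y,t)\cap G)$. So (ii) follows from Fubini's theorem.

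If $G=\{Nf\le\lambda\}$, then $|u|\le\lambda$ on $\Omega_a^h$. With $h=\infty$ we get $w(\{N_af>\lambda\})\lesssim w(\{Nf>\lambda\})$, and integration over the levels gives the inequality in (iii). With $h=1/k$ and Remark 2.2(i), we get the last assertion. ∎

We use the weighted Littlewood–Paley inequality (see [20]). If $\psi\in\mathcal D$ has integral zero and $w\in A_2$, then

$$
\iint_{\mathbb R^{n+1}_+}|g*\psi_t(y)|^2w(y)\frac{dy\,dt}t\lesssim\int_{\mathbb R^n}|g|^2w. \tag{2.3}
$$

**Lemma 2.6.** *Let $\eta\in\mathcal D$ have integral zero, let $w\in A_1$, and let $H$ be measurable and locally bounded on $\mathbb R^{n+1}_+$. Then*

$$
\int_{\mathbb R^n}\sup_{0<\tau<T<\infty}\Big|\int_\tau^T\eta_t*H(\cdot,t)\frac{dt}t\Big|^2w\lesssim\iint|H(y,t)|^2w(y)\frac{dy\,dt}t.
$$

*Proof.* By monotone convergence, we may assume that $H$ vanishes unless $t$ lies in a compact subset of $(0,\infty)$. Put $U_\tau:=\int_\tau^\infty\eta_t*H(\cdot,t)\,dt/t$. By duality and (2.3) for $w^{-1}\in A_2$, the right side of the lemma controls $\|U_0\|_{L^2(w)}^2$.

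For $t\le\tau$ we have $|\phi_\tau*\eta_t|\lesssim(t/\tau)\tau^{-n}\mathbf 1_{B(0,C\tau)}$. For $t>\tau$ we have $|\phi_\tau*\eta_t-\eta_t|\lesssim(\tau/t)t^{-n}\mathbf 1_{B(0,Ct)}$. Comparing $U_\tau$ with $\phi_\tau*U_0$ and using the Cauchy–Schwarz inequality, we obtain

$$
|U_\tau|\lesssim\mathcal MU_0+\Big(\int_0^\infty[\mathcal M(H(\cdot,t))]^2\frac{dt}t\Big)^{1/2}.
$$

The boundedness of $\mathcal M$ on $L^2(w)$ completes the proof. ∎

## 3 Almost everywhere and level-set characterizations

In this section, $\phi$ need not be isotropic. We say that $f$ *vanishes weakly at infinity* if $f*\phi_t\to0$ in $\mathcal D'$ as $t\to\infty$.

**Theorem 3.1.** *Let $\phi$ be a mollifier satisfying* (C), *and let $f\in\mathcal D'$.*

(i) *The sets $\mathcal B(f)$, $\mathcal L(f)$ and $\mathcal A(f)$ coincide up to null sets.*

(ii) *For every $w\in A_1$ and $\lambda>0$,*

$$
\int\min\{Sf,\lambda\}^2w\lesssim\int\min\{Nf,\lambda\}^2w. \tag{3.1}
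$$

*If $f$ vanishes weakly at infinity, then also*

$$
\int\min\{Nf,\lambda\}^2w\lesssim\int\min\{Sf,\lambda\}^2w. \tag{3.2}
$$

For $\psi\in\mathcal D$, define $S_\psi^hf$ like $S^hf$, with $f*\psi_t$ in place of $t\nabla u$.

**Theorem 3.2.** *Let $\phi$ be any mollifier, $\beta\in\mathcal D$ and $f\in\mathcal D'$. At almost every point of $\mathcal B(f)$, the function $f*(\phi*\beta)_t$ has a finite nontangential limit. If $\int\beta=0$, then $S_{\phi*\beta}^1f<\infty$ almost everywhere on $\mathcal B(f)$.*

### 3.1 A decomposition by a single maximal function

Call $\psi\in\mathcal D$ *controlled* if, for every multi-index $\alpha$, there exists $K$ such that

$$
|f*\partial^\alpha\psi(0)|\le K\sup_{W_K}|u_f|\qquad\text{for all }f\in\mathcal D'.
$$

Every $\phi*\beta$ with $\beta\in\mathcal D$ is controlled. Under (C), Lemma 2.4 shows that $\phi$ and the components of $\theta$ are controlled.

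**Lemma 3.3.** *Let $\psi$ be controlled and $b\ge1$. There exist $a,L\ge1$ with the following property. Suppose that $f\in\mathcal D'$, $\lambda>0$, and the closed set $E:=\{N_af\le\lambda\}$ is nonempty. Put*

$$
d:=\operatorname{dist}(\cdot,E),\qquad\delta(x,t):=t^{-1}\sup_{B(x,Lt)}d.
$$

*Then there is a function $g$ such that $|g|\lesssim\min\{N_af,\lambda\}$ almost everywhere and*

$$
|(f-g)*\psi_t(y)|\lesssim\lambda\,\delta(x,t)^{n+1}\qquad\text{for }x\in E,\ (y,t)\in\Gamma_b(x). \tag{3.3}
$$

*Proof.* Let $m:=n+1$. Since $\widehat\phi(0)=1$, we can choose $\gamma\in\mathcal D$ such that $\rho:=\phi*\gamma$ satisfies $\widehat\rho(\xi)=1+O(|\xi|^m)$. All moments of $\rho_{1/2}-\rho$ of order less than $m$ vanish. Hence $\rho_{1/2}-\rho=\sum_{|\alpha|=m}\partial^\alpha c_\alpha$ with $c_\alpha\in\mathcal D$.

Put $\omega:=\rho*\rho$, $t_j:=2^{-j}$ for $j\in\mathbb Z$, and

$$
v_j:=f*\omega_{t_j}=(\rho*\gamma)_{t_j}*u(\cdot,t_j).
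$$

The factorization $\omega_{1/2}-\omega=(\rho_{1/2}-\rho)*(\rho_{1/2}+\rho)$ gives

$$
v_{j+1}-v_j=t_j^m\sum_{|\alpha|=m}\partial^\alpha v_{j,\alpha},\qquad v_{j,\alpha}:=(c_\alpha)_{t_j}*\big[\gamma_{t_{j+1}}*u(\cdot,t_{j+1})+\gamma_{t_j}*u(\cdot,t_j)\big].
$$

All kernels here have compact support. So, if $a$ is large and $|y-x|\le2t_j$,

$$
|v_j(y)|+\sum_{|\beta|\le m}t_j^{|\beta|}|\partial^\beta v_{j,\alpha}(y)|\lesssim N_af(x). \tag{3.4}
$$

Choose smooth $\chi_j$ with $\chi_j=1$ on $\{d\le t_j\}$, $\chi_j=0$ on $\{d\ge2t_j\}$, and $|\partial^\beta\chi_j|\lesssim t_j^{-|\beta|}$. Then $\chi_{j+1}v_{j+1}-\chi_jv_j=g_j+r_j$, where

$$
r_j:=t_j^m\sum_{|\alpha|=m}\partial^\alpha(\chi_{j+1}v_{j,\alpha}),
$$

$$
g_j:=(\chi_{j+1}-\chi_j)v_j+t_j^m\sum_{|\alpha|=m}\big[\chi_{j+1}\partial^\alpha v_{j,\alpha}-\partial^\alpha(\chi_{j+1}v_{j,\alpha})\big].
$$

By (3.4), $|g_j|\lesssim\lambda$. Moreover, $g_j$ is supported in $\{t_{j+1}\le d\le2t_j\}$, and each point lies in at most three of these sets. Integration by parts gives $|\langle r_j,\Theta\rangle|\lesssim\lambda t_j^m\|\nabla^m\Theta\|_{L^1}$ for $\Theta\in\mathcal D$.

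The functions $\chi_Jv_J$ are bounded by $C\lambda$. Let $g_\infty$ be a weak-$*$ limit of a subsequence as $J\to\infty$. It vanishes off $E$, and $|g_\infty|\lesssim N_af$ on $E$ by (3.4). Therefore

$$
g:=g_\infty-\sum_{j\in\mathbb Z}g_j
$$

satisfies $|g|\lesssim\min\{N_af,\lambda\}$.

Let $\Theta\in\mathcal D$ be supported in $\{d<t_k\}$. Then $\chi_k\Theta=\Theta$, and $g_j\Theta=0$ for $j<k$. Summing over $k\le j<J$ and passing to the limit, we find

$$
|\langle v_k-g,\Theta\rangle|=\Big|\sum_{j\ge k}\langle r_j,\Theta\rangle\Big|\lesssim\lambda t_k^m\|\nabla^m\Theta\|_{L^1}. \tag{3.5}
$$

Choose $L$ so that $\psi_t(y-\cdot)$ is supported in $B(x,Lt)$ whenever $(y,t)\in\Gamma_b(x)$. Let $x\in E$, and note that $\delta:=\delta(x,t)\le L$. If $\delta>0$, choose $k$ with $\delta t<t_k\le2\delta t$. Then (3.5) gives

$$
|(v_k-g)*\psi_t(y)|\lesssim\lambda(t_k/t)^m.
$$

Next, $v_k*\psi_t=\omega_{t_k}*(f*\psi_t)$ and $\widehat\omega(\xi)=1+O(|\xi|^m)$. Taylor's formula yields

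$$
|(f-v_k)*\psi_t(y)|\lesssim t_k^m\sup_{|z-y|\le CLt}|\nabla_z^m(f*\psi_t)(z)|\lesssim\lambda(t_k/t)^m.
$$

The last step holds for large $a$, by (2.1) and the fact that $\psi$ is controlled. This proves (3.3) when $\delta>0$. If $\delta=0$, both estimates hold for all large $k$, and we let $k\to\infty$. ∎

**Proposition 3.4.** *Let $\psi$ be controlled and $f\in\mathcal D'$. Then $f*\psi_t$ has a finite nontangential limit almost everywhere on $\mathcal B(f)$. If $\int\psi=0$, then $S_\psi^1f<\infty$ almost everywhere on $\mathcal B(f)$, and* (3.1) *holds with $S_\psi$ in place of $S$.*

*Proof.* We use the notation of Lemma 3.3. Let $x\in E$ and $\delta=\delta(x,t)$. Since $d$ is 1-Lipschitz, $B(x,2Lt)$ contains a ball of radius $\delta t/4$ on which $d\ge\delta t/4$. Thus

$$
\delta(x,t)^{n+1}\lesssim t^{-n-1}\int_{B(x,2Lt)}d(z)\,dz\lesssim t^{-n}|B(x,2Lt)\setminus E|. \tag{3.6}
$$

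Suppose that $x$ is a density point of $E$ and a Lebesgue point of $g$. By (3.3) and (3.6), $f*\psi_t(y)\to g(x)\int\psi$ within $\Gamma_b(x)$. For $f\in\mathcal E'$, Lemma 2.5(iii) shows that the sets $E$ with $\lambda\in\mathbb N$ cover almost all of $\mathcal B(f)$. Taking all $b\in\mathbb N$ proves the first assertion.

Now let $\int\psi=0$ and $b=1$. By (3.3), (3.6) and $\delta\le L$, for $x\in E$ we have

$$
[S_\psi(f-g)(x)]^2\lesssim\lambda^2\int_0^\infty\delta(x,t)^{n+1}\frac{dt}t\lesssim\lambda^2\int_{\mathbb R^n\setminus E}\frac{d(z)}{|x-z|^{n+1}}\,dz.
$$

This is a Marcinkiewicz integral; compare [17]. For almost every $z\notin E$,

$$
\int_E\frac{d(z)\,w(x)}{|x-z|^{n+1}}\,dx\lesssim\mathcal Mw(z)\lesssim w(z).
$$

Also, $\int(S_\psi g)^2w\lesssim\int|g|^2w$, by (2.3) and $t^{-n}w(B(y,t))\lesssim w(y)$. Consequently,

$$
\lambda^2w(\mathbb R^n\setminus E)+\int_E(S_\psi f)^2w\lesssim\int\min\{N_af,\lambda\}^2w. \tag{3.7}
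$$

This is trivially true when $E$ is empty. With Lemma 2.5(iii), it gives (3.1) for $S_\psi$.

If $f\in\mathcal E'$ and $w=1$, the right side of (3.7) is finite. Hence $S_\psi f<\infty$ almost everywhere on each $E$, and so almost everywhere on $\mathcal B(f)$. ∎

Theorem 3.2 is the case $\psi=\phi*\beta$ of this proposition.

### 3.2 Control by the Lusin area function

*Proof of Theorem 3.1.* Apply Proposition 3.4 to $\phi$ and to the components of $\theta$. This gives (3.1), and shows that almost every point of $\mathcal B(f)$ lies in $\mathcal L(f)\cap\mathcal A(f)$. It remains to prove (3.2), and that almost every point of $\mathcal A(f)$ lies in $\mathcal B(f)$.

Let $\gamma,\rho,\omega$ be as in Lemma 3.3, and put

$$
v(\cdot,t):=f*\omega_t=(\rho*\gamma)_t*u(\cdot,t).
$$

Since $t\partial_t\omega_t=-2(\rho*\operatorname{div}(x\rho))_t$, we have

$$
t\partial_tv(\cdot,t)=\sum_{i=1}^n(\eta_i)_t*\big(t\partial_{y_i}u(\cdot,t)\big),\qquad\eta_i:=-2\gamma*(x_i\rho). \tag{3.8}
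$$

The first moments of $\rho$ vanish, so $\int\eta_i=0$.

Choose $b>1$ such that $\rho*\gamma$ and all $\eta_i$ are supported in $B(0,b)$. Let $K$ be as in (2.2), and set $a:=K(K+b)$. Fix a measurable set $G$ and $h\in(0,\infty]$. Let $H_i:=t\partial_{y_i}u$ on the union of the cones $\Gamma_b^{h/K}(x)$ with $x\in G_a^h$, and let $H_i:=0$ elsewhere. By (2.1), (2.2), Fubini's theorem and Lemma 2.5(ii),

$$
\iint|H_i|^2w(y)\frac{dy\,dt}t\lesssim\iint_{\Omega_a^h}|s\nabla u|^2\,w(B(z,s))\frac{dz\,ds}{s^{n+1}}\lesssim\int_G(Sf)^2w.
$$

For $x\in G_a^h$ and $0<\tau<T<h/K$, formula (3.8) becomes

$$
v(x,T)-v(x,\tau)=\sum_{i=1}^n\int_\tau^T(\eta_i)_t*H_i(\cdot,t)(x)\frac{dt}t.
$$

By (2.2), we also have $|t\nabla u|\lesssim S_a^hf(x)$ on $\Gamma_b^{h/K}(x)$. Since $\int\rho*\gamma=1$, it follows that $|u(y,t)-v(x,t)|\lesssim S_a^hf(x)$ on that cone.

Let $O(x)$ be the oscillation of $u$ on $\Gamma^{h/K}(x)$. Lemmas 2.6 and 2.5(ii) now give

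$$
\int_{G_a^h}O^2w\lesssim\int_G(Sf)^2w. \tag{3.9}
$$

First let $f\in\mathcal E'$, $w=1$, $G=\{Sf\le j\}\cap B(0,j)$ and $h=1/k$, where $j,k\in\mathbb N$. By (3.9) and Lemma 2.5(i), almost every point of $\mathcal A(f)$ lies in $\mathcal B(f)$. This proves (i).

Next let $f$ vanish weakly at infinity, and assume that the right side of (3.2) is finite. Take $G=\{Sf\le\lambda\}$ and $h=\infty$. For almost every $x\in G_a^\infty$ we have $S_af(x)<\infty$. At such a point, for $t>1$,

$$
|u(x,t)-\phi*u(\cdot,t)(x)|\lesssim S_af(x)/t.
$$

So $u(x,t)\to0$ as $t\to\infty$, and hence $Nf(x)\le O(x)$. By (3.9) and Lemma 2.5(i),

$$
\int\min\{Nf,\lambda\}^2w\lesssim\lambda^2w(\{Sf>\lambda\})+\int_{\{Sf\le\lambda\}}(Sf)^2w.
$$

This is (3.2). ∎

## 4 Characterization of the admissible mollifiers

The following is our main theorem.

**Theorem 4.1.** *For an isotropic mollifier $\phi$, the following are equivalent.*

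(i) *For every $f\in\mathcal D'$, the sets $\mathcal B(f)$, $\mathcal L(f)$ and $\mathcal A(f)$ coincide up to null sets.*

(ii) *If $f\in\mathcal S'$ and $Nf<\infty$ almost everywhere, then $\mathcal A(f)$ is nonempty.*

(iii) *Inequality* (3.1) *holds with $w=1$ for all $f\in\mathcal E'$ and $\lambda>0$.*

(iv) *Caccioppoli's inequality* (C) *holds.*

(v) *Condition* (F) *holds.*

*For an arbitrary mollifier,* (iv) *implies* (i) *and* (iii), *each of these implies* (ii), *and* (ii) *implies* (v).

**Theorem 4.2.** *In every dimension there exist a nonnegative radial mollifier and an $f\in\mathcal S'$ such that $\mathcal B(f)$ has full measure and $\mathcal L(f)$ has measure zero.*

We begin with two lemmas that hold for every mollifier.

**Lemma 4.3.** (i) *For every $\varepsilon>0$, we have $\Phi(r)\ge e^{-\varepsilon r}$ for all large $r$.*

(ii) *Suppose that $\Phi(Kr)\le Cr^{-\varepsilon}\Phi(r)$ for some $K>1$, $C,\varepsilon>0$ and all large $r$. Then for every $M$ there exists $K_M$ such that $\Phi(K_Mr)\le r^{-M}\Phi(r)$ for all large $r$.*

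*Proof.* Fix a unit vector $\mathbf e$. The function $s\mapsto\widehat\phi(s\mathbf e)$ is entire, nonzero, of exponential type and bounded on $\mathbb R$. Its logarithmic integral therefore converges [13]. Hence

$$
\frac1r\log\frac1{\Phi(r)}\le\int_r^\infty\log\frac1{|\widehat\phi(s\mathbf e)|}\,\frac{ds}{s^2}\longrightarrow0.
$$

This proves (i). Part (ii) follows by iteration. ∎

**Lemma 4.4.** *Let $A\ge1$. For all large $r$ there is a radial function $\ell_r:\mathbb R^n\to[0,1]$ such that*

$$
1-\ell_r(\xi)\le e^{-Ar}\ \text{ for }|\xi|\le r,\qquad\ell_r(\xi)\le e^{-Ar}\ \text{ for }|\xi|\ge2r.
$$

*It is the Fourier transform of an element of $\mathcal D$ supported in a ball independent of $r$. If $r'\ge2r$, $p:=\ell_{r'}-\ell_r$ and $\psi\in\mathcal D$, then*

$$
\sup_{2r\le|\xi|\le r'}|\widehat\psi(\xi)|^2\lesssim\sup_{|\mathbf e|=1}\int_r^{2r'}|p\widehat\psi|^2(s\mathbf e)\,ds+e^{-2Ar}. \tag{4.1}
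$$

*Moreover, for large $|\xi|$,*

$$
|\nabla\widehat\phi(\xi)|\lesssim\Phi(|\xi|/2). \tag{4.2}
$$

*Proof.* Let $\zeta$ be a nonnegative radial mollifier. Choose $R$ such that $|\widehat\zeta(\xi)|\le e^{-A-2}$ for $|\xi|\ge R/2$, and put $J:=\lceil r\rceil$. Since $\widehat\zeta(\xi)\ge1-|\xi|^2/2$, we have

$$
\int\widehat\zeta^{\,2J}\gtrsim J^{-n/2},\qquad\int_{|\xi|\ge R/2}\widehat\zeta^{\,2J}\le e^{-(A+2)(2J-2)}\|\widehat\zeta\|_{L^2}^2.
$$

Let $k$ be the probability density proportional to $\widehat\zeta(R\xi/r)^{2J}$. For large $r$, its mass outside $B(0,r/2)$ is at most $e^{-Ar}$. Its inverse Fourier transform is supported in $B(0,4R)$. So $\ell_r:=\mathbf 1_{B(0,3r/2)}*k$ has the stated properties.

The function $V(s):=(p\widehat\psi)(s\mathbf e)$ has its spectrum in a fixed interval, so $\|V\|_{L^\infty(\mathbb R)}\lesssim\|V\|_{L^2(\mathbb R)}$. We have $p\ge1/2$ for $2r\le|\xi|\le r'$, and $|p|\le e^{-Ar}$ unless $r\le|\xi|\le2r'$. This gives (4.1).

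For (4.2), take $A=1$ and $r=|\xi|/2$. By Lemma 4.3(i), $\|(1-\ell_r)\widehat\phi\|_{L^\infty}\lesssim\Phi(r)$. Bernstein's inequality gives $\|\nabla[(1-\ell_r)\widehat\phi]\|_{L^\infty}\lesssim\Phi(r)$ and $\|\nabla\ell_r\|_{L^\infty}\lesssim1$. Now apply the product rule at $\xi$, where $1-\ell_r\ge1/2$. ∎

### 4.1 Division by the dilates of a mollifier

For $\psi\in\mathcal D$, write $\psi\prec\phi$ if there exist $K$ and $M$ such that

$$
|\widehat\psi(\xi)|\le|\xi|^M\,\Phi(|\xi|/K)\qquad\text{for all large }|\xi|.
$$

By (4.2), every component of $\theta$ has this property. If (F) holds and $\psi\prec\phi$, Lemma 4.3(ii) shows that for every $M'\ge0$ there exists $K'$ with

$$
\sup_{|\xi|\ge r}|\widehat\psi(\xi)|\le r^{-M'}\Phi(r/K')\qquad\text{for all large }r. \tag{4.3}
$$

**Proposition 4.5.** *Let $\phi$ be isotropic and satisfy* (F), *and let $\psi\prec\phi$. Then there exists $K$ such that*

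$$
|f*\psi(0)|\le K\|u_f\|_{L^2(W_K)}\qquad\text{for all }f\in\mathcal D'.
$$

*Proof.* Suppose that $T\in\mathcal D$ has a representation

$$
\widehat T(\xi)=\int_{1/K}^K\widehat{\kappa^s}(\xi)\,\widehat\phi(s\xi)\frac{ds}s,\qquad\operatorname{supp}\kappa^s\subset B(0,K).
$$

Call $\big(\int\|\widehat{\kappa^s}\|_{L^2}^2\,ds/s\big)^{1/2}$ the *cost* of the representation. Since

$$
f*T(0)=\iint\kappa^s(-y)\,u(y,s)\frac{dy\,ds}s,
$$

the number $|f*T(0)|$ is at most $C_K\|u\|_{L^2(W_K)}$ times the cost. We shall expand $\psi$ in a series whose terms have summable costs, with one fixed $K$. Below, $\nu$ runs over large powers of 2.

*Step 1: Extrapolation to scale zero.* Let $D\in\mathbb N$. There is a polynomial $q$ with $\|q\|_{L^2(1,2)}\le12^D$ such that

$$
\int_1^2q(s)Q(s)\,ds=Q(0)\qquad\text{for all polynomials $Q$ of degree less than }D.
$$

Indeed, take $q=\sum_{j<D}L_j(0)L_j$, where the $L_j$ are the orthonormal Legendre polynomials on $[1,2]$, and use $|L_j(0)|\le\sqrt{2j+1}\,6^j$.

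Since $|\partial_s^D\widehat\phi(s\xi)|\le\|\phi\|_{L^1}|\xi|^D$, Taylor's formula at $s=0$ gives

$$
\Big|\int_1^2q(s)\widehat\phi(s\xi)\,ds-1\Big|\le\|\phi\|_{L^1}\Big(\frac{24e|\xi|}D\Big)^D.
$$

Fix an integer $M_0\ge48e\cdot12^5$ and put $A:=M_0\log12$. Let $q_\nu$ be the polynomial for $D=M_0\nu$, and set

$$
\pi_\nu(\xi):=\int_1^2q_\nu(s)\widehat\phi(s\xi)\,ds.
$$

Then $\|q_\nu\|_{L^2}\le e^{A\nu}$ and $|\pi_\nu|\lesssim e^{A\nu}$. For $|\xi|\le2\nu$ we have $|\pi_\nu(\xi)-1|\lesssim e^{-5A\nu}$.

Take $\ell_\nu$ from Lemma 4.4 with parameter $6A$, and put $P_\nu:=\ell_\nu\pi_\nu$. Then

$$
|P_\nu|\lesssim1,\qquad|1-P_\nu|\lesssim e^{-5A\nu}\ \text{ if }|\xi|\le\nu,\qquad|P_\nu|\lesssim e^{-5A\nu}\ \text{ if }|\xi|\ge2\nu. \tag{4.4}
$$

The inverse Fourier transforms of $\widehat\psi P_\nu$ are supported in a fixed ball and converge to $\psi$ in $\mathcal D$. Each has finite cost. It therefore suffices to represent $\widehat\psi\,(P_{2\nu}-P_\nu)$ at cost $O(1/\nu)$.

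*Step 2: Reproducing one annulus.* By (4.3), we can fix $K_1\ge1$ such that, with $\mu:=\nu/K_1$,

$$
\sup_{|\xi|\ge\nu}|\widehat\psi(\xi)|\le\nu^{-n-1}\Phi(2\mu). \tag{4.5}
$$

Let $K_0$ be the constant in (F). Since $\Phi(2K_0\mu)<\Phi(2\mu)$, the supremum defining $\Phi(2\mu)$ is attained in $2\mu\le|\xi|\le2K_0\mu$.

Let $p$ be the function in Lemma 4.4 for $r=\mu$, $r'=2K_0\mu$ and parameter $6AK_1$. Thus $|p|\le1$, and $|p|\le e^{-6A\nu}$ unless $\mu\le|\xi|\le4K_0\mu$. Put

$$
c_\nu:=\int_\mu^{4K_0\mu}|p\widehat\phi|^2(s\mathbf e)\frac{ds}s.
$$

Because $\phi$ is isotropic, $c_\nu$ does not depend on the unit vector $\mathbf e$. By (4.1) and Lemma 4.3(i), for large $\nu$,

$$
c_\nu\gtrsim\nu^{-1}\Phi(2\mu)^2\qquad\text{and}\qquad c_\nu\ge e^{-A\nu}. \tag{4.6}
$$

Let $K_2:=4\max\{K_0,K_1\}$ and

$$
R_\nu(\xi):=\frac1{c_\nu}\int_{1/K_2}^{K_2}|p\widehat\phi|^2(s\xi)\frac{ds}s.
$$

The values of $s$ with $s|\xi|\notin[\mu,4K_0\mu]$ contribute $O(e^{-11A\nu})$. The other values contribute at most 1, and exactly 1 when $\nu\le|\xi|\le4\nu$. Hence

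$$
0\le R_\nu\lesssim1,\qquad|1-R_\nu(\xi)|\lesssim e^{-11A\nu}\ \text{ for }\nu\le|\xi|\le4\nu. \tag{4.7}
$$

*Step 3: Combining the two.* We have the identity

$$
P_{2\nu}-P_\nu=(P_{2\nu}-P_\nu)R_\nu+\pi_{2\nu}\big[\ell_{2\nu}(1-P_\nu)(1-R_\nu)\big]-\pi_\nu\big[\ell_\nu(1-P_{2\nu})(1-R_\nu)\big].
$$

Both brackets are $O(e^{-5A\nu})$ on all of $\mathbb R^n$. Indeed, by (4.4) and (4.7), the factor $1-P$ is this small for $|\xi|\le\nu$, the factor $1-R_\nu$ for $\nu\le|\xi|\le4\nu$, and the factor $\ell$ for $|\xi|\ge4\nu$.

Multiply the identity by $\widehat\psi$. By the definitions of $\pi_{2\nu}$ and $\pi_\nu$, the last two terms then have cost $O(e^{2A\nu}e^{-5A\nu})$. The first term is represented by

$$
\widehat{\kappa^s}(\xi):=c_\nu^{-1}\,\widehat\psi(\xi)\,(P_{2\nu}-P_\nu)(\xi)\,p(s\xi)^2\,\overline{\widehat\phi(s\xi)},\qquad1/K_2\le s\le K_2.
$$

Since $|p|\le1$ and $R_\nu\lesssim1$, its cost is at most a constant times

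$$
c_\nu^{-1/2}\|\widehat\psi\,(P_{2\nu}-P_\nu)\|_{L^2}\lesssim c_\nu^{-1/2}\Big(\nu^{n/2}\sup_{|\xi|\ge\nu}|\widehat\psi(\xi)|+e^{-5A\nu}\Big)\lesssim\frac1\nu.
$$

Here we used (4.4), (4.5) and (4.6).

Finally, every $\kappa^s$ above is built from convolutions of boundedly many distributions supported in a fixed ball. So one $K$ serves for all $\nu$. ∎

### 4.2 Waves hidden in thin slabs

For $D\in\mathbb N$ and a unit vector $\mathbf e$, let

$$
h(x):=e^{2iDx\cdot\mathbf e}\cos^{2D}(x\cdot\mathbf e/2)=\sum_{j=D}^{3D}a_je^{ijx\cdot\mathbf e},\qquad a_j:=4^{-D}\binom{2D}{j-D}.
$$

Then $\sum a_j=1$, and both $\sum a_j^2$ and $a_{2D}$ are $\gtrsim D^{-1/2}$.

For $\varepsilon\in(0,1)$, let $Z:=\{x:\operatorname{dist}(x\cdot\mathbf e,2\pi\mathbb Z)\le3\varepsilon\}$. If $x\notin Z$, then $|h|\le e^{-\varepsilon^2D/4}$ on $B(x,2\varepsilon)$. Thus

$$
|h*\phi_t(y)|\lesssim e^{-\varepsilon^2D/4}\qquad\text{if }x\notin Z\text{ and }|y-x|<t\le\varepsilon. \tag{4.8}
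$$

For all $y$ and $t$, we also have

$$
|h*\phi_t(y)|\le\sup_{tD\le|\xi|\le3tD}|\widehat\phi(\xi)|. \tag{4.9}
$$

We superpose such waves as follows. Let $h_k$ be a constant multiple of a wave as above, with $\varepsilon=2^{-k}$ and slabs $Z_k$. It is a directional derivative of a bounded function $H_k$. Put $\tau_0:=1$, choose

$$
0<\tau_k\le\frac{2^{-k}\tau_{k-1}}{1+\|H_k\|_{L^\infty}},
$$

and define

$$
f_k:=h_k(\cdot/\tau_k),\qquad f:=\sum_{k\ge1}f_k. \tag{4.10}
$$

The series converges in $\mathcal S'$, and $\sum_{j>k}|f_j*\psi_t|\lesssim\tau_k/t$ for each $\psi\in\mathcal D$. The part of $\tau_kZ_k$ in a fixed ball has measure $O(2^{-k})$. By the Borel–Cantelli lemma, almost every point lies in only finitely many of the sets $\tau_kZ_k$.

**Proposition 4.6.** *Let $\phi$ be any mollifier and $\psi\in\mathcal D$. At least one of the following holds.*

(a) *There exists $K$ such that $|\widehat\psi(\xi)|\le K|\xi|^{3/4}\Phi(|\xi|/K)$ for all large $|\xi|$.*

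(b) *There exists $f\in\mathcal S'$ with $Nf<\infty$ almost everywhere such that, at every $x$, the function $f*\psi_t$ is unbounded on $\Gamma^1(x)$ and $S_\psi^1f(x)=\infty$.*

*Proof.* Define

$$
I_\tau f(x):=\Big(\int_{4\tau}^{192\tau}\int_{|y-x|<t}|f*\psi_t(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
$$

A ball of radius at least 4 contains a cylinder of length $2\pi$ and radius 2 with axis $\mathbf e$. Parseval's identity therefore gives, for every $x$,

$$
[I_1h(x)]^2\gtrsim\sum_{j=D}^{3D}a_j^2\int_4^{192}|\widehat\psi(tj\mathbf e)|^2\,dt\gtrsim D^{-3/2}\int_{12D}^{192D}|\widehat\psi(s\mathbf e)|^2\,ds.
$$

Put $m_D:=\sup_{24D\le|\xi|\le96D}|\widehat\psi(\xi)|$. Apply (4.1) with $A=1$, $r=12D$ and $r'=96D$. For large $D$ and a suitable $\mathbf e$, we obtain

$$
\inf_xI_1h(x)\ge cD^{-3/4}m_D-Ce^{-12D}.
$$

On the other hand, (4.8), (4.9) and Lemma 4.3(i) give $Nh\le\Phi(\varepsilon D)$ outside $Z$, once $D$ is large in terms of $\varepsilon$.

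Suppose that (a) fails. Then, for each $\varepsilon$, the ratio $D^{-3/4}m_D/\Phi(\varepsilon D)$ is unbounded as $D\to\infty$. Also $e^{-12D}/\Phi(\varepsilon D)\to0$. Multiplying $h$ by $\varepsilon/\Phi(\varepsilon D)$, we can therefore choose successively waves $h_k$ with

$$
Nh_k\le2^{-k}\ \text{ outside }Z_k,\qquad\inf_xI_1h_k(x)\ge k\Big(1+\sum_{j<k}\|h_j\|_{L^\infty}\Big).
$$

Form $f$ by (4.10). Each $f_k$ is bounded, so $Nf\le\sum_kNf_k<\infty$ almost everywhere. Moreover,

$$
I_{\tau_k}(f-f_k)\lesssim1+\sum_{j<k}\|h_j\|_{L^\infty}.
$$

Hence $\inf_xI_{\tau_k}f(x)\to\infty$ as $k\to\infty$, which gives (b). ∎

*Proof of Theorem 4.1.* By Theorem 3.1, (iv) implies (i) and (iii). Clearly (i) implies (ii).

We show that (iii) implies (ii). Suppose that $Nf<\infty$ almost everywhere and $\mathcal A(f)$ is empty. For $\varepsilon\in(0,1)$, take $\chi\in\mathcal D$ equal to 1 on $B(0,1)$ and supported in $B(0,1+\varepsilon)$. Then $S(\chi f)=\infty$ on $B(0,1)$, while $|\{N(\chi f)=\infty\}|\lesssim\varepsilon$. Divide (3.1) for $\chi f$ by $\lambda^2$ and let $\lambda\to\infty$. By Remark 2.2(i) and dominated convergence, $|B(0,1)|\lesssim\varepsilon$. This is false for small $\varepsilon$.

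Assume (ii). Then Proposition 4.6(a) holds for every $\psi=\partial_j\phi$. Thus

$$
|\widehat\phi(\xi)|\lesssim|\xi|^{-1/4}\Phi(|\xi|/K)\qquad\text{for large }|\xi|.
$$

The right side decreases in $|\xi|$, so $\Phi(Kr)\lesssim r^{-1/4}\Phi(r)$. Lemma 4.3(ii) gives (v).

Finally, assume (v). This is the only step that uses isotropy. Apply Proposition 4.5 to the components of $\theta$. By Remark 2.2, we get $\sup_{W_2}|\nabla u|\lesssim\|u\|_{L^2(W_K)}$ for some $K$. This gives (iv). ∎

### 4.3 Failure of the local Fatou theorem

*Proof of Theorem 4.2.* Let $\phi^0$ be a nonnegative radial mollifier with $\phi^0(0)>0$. Let $J(x)$ be the mean of $e^{ix\cdot\mathbf e}$ over all unit vectors $\mathbf e$. Then $J$ is real and radial, and $J$ and all its partial derivatives are bounded by 1.

The Fourier transform of $\phi^0J(\Lambda\cdot)$ is the mean of $\widehat{\phi^0}(\xi-\Lambda\mathbf e)$. It is bounded by 1, and its integral is $(2\pi)^n\phi^0(0)$. Outside the annulus $\Lambda/2<|\xi|<2\Lambda$, it is $O((\Lambda+|\xi|)^{-n-2})$. For large $\Lambda$, its modulus is therefore $\gtrsim\Lambda^{-n}$ somewhere in that annulus.

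Put

$$
\phi:=c\,\phi^0\Big(1+\sum_{k\ge1}\Lambda_k^{-k}J(\Lambda_k\cdot)\Big),
$$

where $c$ normalizes the integral and $\Lambda_k\in24\mathbb N$. We let $\Lambda_k$ grow so fast that, on $|\xi|\ge\Lambda_k/k$, all terms other than the $k$th contribute $O(\Lambda_k^{-k-n-1})$ in total to $\widehat\phi$. This is possible because the earlier terms are Schwartz functions and the later ones have small coefficients. Then $\phi$ is a nonnegative radial mollifier, and

$$
\sup_{\Lambda_k/k\le|\xi|\le\Lambda_k/2}|\widehat\phi(\xi)|\lesssim\Lambda_k^{-k-n-1}\lesssim\Lambda_k^{-1}\Phi(\Lambda_k/2).
$$

Fix $\varepsilon\in(0,1)$, and let $D=\Lambda_k/24$ with $k\ge24/\varepsilon$ large. Choose $\xi_0$ with $|\xi_0|\ge12D$ and $|\widehat\phi(\xi_0)|=\Phi(12D)$. Take the wave $h$ with $\mathbf e=\xi_0/|\xi_0|$. By (4.9),

$$
\|h*\phi_t\|_{L^\infty}\lesssim D^{-1}\Phi(12D)\qquad\text{for }\varepsilon\le t\le4.
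$$

At $t=|\xi_0|/(2D)\ge6$, one Fourier coefficient of $h*\phi_t$ has modulus $a_{2D}\Phi(12D)$. Therefore

$$
m^*:=\max_{t\ge4}\|h*\phi_t\|_{L^\infty}\gtrsim D^{-1/2}\Phi(12D).
$$

Divide $h$ by $m^*$. By (4.8) and Lemma 4.3(i), for large $D$ and some $T>4$, the resulting wave has two properties.

- For $x\notin Z$, we have $|u_h|\le\varepsilon$ at all points of $\Gamma(x)$ with $t\notin(4,T)$.
- We have $|u_h|\le1$ for $t\ge4$, with equality at some point of every cone $\Gamma(x)$. This uses that the period of $h$ is $2\pi<8$.

Choose such waves $h_k$, with numbers $T_k$, for $\varepsilon=2^{-k}$. Form $f$ by (4.10), requiring also $T_k\tau_k<\tau_{k-1}$. The intervals $(4\tau_k,T_k\tau_k)$ are then disjoint and contain no $\tau_j$.

For almost every $x$, there is $k_0\ge3$ such that $x\notin\tau_kZ_k$ for all $k\ge k_0$. On $\Gamma(x)$, the function $\sum_{k\ge k_0}u_{f_k}$ is bounded by $5/4$. Its modulus is at most $1/4$ at every height $\tau_k$. For each $k\ge k_0$, its modulus is at least $3/4$ at some point with height in $(4\tau_k,T_k\tau_k)$. So it has no limit at the vertex.

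The remaining sum $\sum_{k<k_0}f_k$ is bounded and continuous. Hence $x\in\mathcal B(f)\setminus\mathcal L(f)$. ∎

## 5 Applications

### 5.1 Ball quasi-Banach function spaces

We use the terminology of [15, 19]. A ball quasi-Banach function space $X$ is a quasi-Banach lattice of measurable functions which has the Fatou property and contains the indicators of balls. The space $X^{1/r}$ has quasi-norm $\||g|^{1/r}\|_X^r$. A ball Banach function space $Y$ is such a space which is normed and embeds continuously in $L^1_{\rm loc}$. Its associate space $Y'$ satisfies $\|g\|_Y=\sup\{\int|gg'|:\|g'\|_{Y'}\le1\}$; see [21].

**Theorem 5.1.** *Let $\phi$ satisfy* (C). *Suppose that, for some $r>0$, $Y:=X^{1/r}$ is a ball Banach function space and $\mathcal M$ is bounded on $Y'$. If $f\in\mathcal D'$ vanishes weakly at infinity, then for every $\lambda>0$,*

$$
\|\mathbf 1_{\{Sf>\lambda\}}\|_X^r\lesssim\sum_{k\ge0}4^{-k}\|\mathbf 1_{\{Nf>2^{-k}\lambda\}}\|_X^r. \tag{5.1}
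$$

*The same holds with $S$ and $N$ interchanged. Consequently,*

$$
\sup_{\lambda>0}\vartheta(\lambda)\|\mathbf 1_{\{Sf>\lambda\}}\|_X\sim\sup_{\lambda>0}\vartheta(\lambda)\|\mathbf 1_{\{Nf>\lambda\}}\|_X \tag{5.2}
$$

*for every positive function $\vartheta$ such that, for some $q<2/r$, $\vartheta(s\lambda)\lesssim s^q\vartheta(\lambda)$ for all $s\ge1$ and $\lambda>0$.*

*Proof.* We use Rubio de Francia's iteration. Given $g'$ with $\|g'\|_{Y'}=1$, put

$$
w:=\sum_{j\ge0}(2\|\mathcal M\|_{Y'\to Y'})^{-j}\mathcal M^j|g'|.
$$

Then $|g'|\le w$, $\|w\|_{Y'}\le2$ and $[w]_{A_1}\le2\|\mathcal M\|_{Y'\to Y'}$. By (3.1),

$$
\int_{\{Sf>\lambda\}}|g'|\lesssim\sum_{k\ge0}4^{-k}w(\{Nf>2^{-k}\lambda\})\lesssim\sum_{k\ge0}4^{-k}\|\mathbf 1_{\{Nf>2^{-k}\lambda\}}\|_Y.
$$

Taking the supremum over $g'$ gives (5.1). Its counterpart follows in the same way from (3.2). To get (5.2), multiply by $\vartheta(\lambda)^r\lesssim2^{kqr}\vartheta(2^{-k}\lambda)^r$ and sum. ∎

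**Remark 5.2.** For $\vartheta(\lambda)=\lambda$ and $r<2$, (5.2) is the equivalence $\|Sf\|_{WX}\sim\|Nf\|_{WX}$ underlying [19, Section 3.1]. The point of Theorem 5.1 is that $\vartheta$ need not have positive lower type. For instance, $\vartheta(\lambda)=\log(1+\lambda)$ is allowed, which gives weak classes of Nevanlinna type.

### 5.2 Dependence on the mollifier

In the Fefferman–Stein theory, all mollifiers define the same spaces. The next theorem describes exactly how this fails in the local theory. We write $\mathcal B_\phi(f)$ to indicate the mollifier.

**Theorem 5.3.** *Let $\phi$ be isotropic and satisfy* (F), *and let $\psi$ be any mollifier. The following are equivalent.*

(i) *For every $f\in\mathcal D'$, almost every point of $\mathcal B_\phi(f)$ lies in $\mathcal B_\psi(f)$.*

(ii) *For some $a$, we have $\sup_{\Gamma(x)}|f*\psi_t|\lesssim N_af(x)$ for all $f$ and $x$.*

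(iii) *For some $K$, we have $\sup_{|\xi|\ge Kr}|\widehat\psi(\xi)|\le\Phi(r)$ for all large $r$.*

*Proof.* Proposition 4.5 and (2.1) show that (iii) implies (ii). Lemma 2.5(iii) and Remark 2.2(i) show that (ii) implies (i). If (i) holds, Proposition 4.6(b) is impossible. So $\psi\prec\phi$, and (4.3) gives (iii). ∎

**Remark 5.4.** For every mollifier $\phi$, there is $f\in\mathcal S'$ such that $Nf<\infty$ almost everywhere and the grand maximal function of $f$ is identically infinite.

To see this, choose $r_k\to\infty$ so fast that $c_k:=r_k^k\Phi(r_k/k)\le r_k^{-k}$. Take $\psi^0\in\mathcal D$ with $\widehat{\psi^0}\ge0$ and $\widehat{\psi^0}(0)=1$, and put

$$
\psi(x):=\psi^0(x)\sum_kc_ke^{ir_kx_1}.
$$

Then $\psi\in\mathcal D$ and $\widehat\psi(r_k,0,\dots,0)\ge c_k$. So Proposition 4.6(a) fails, and (b) holds.

### 5.3 Examples

For $\alpha>0$, let

$$
\phi^{(\alpha)}(x):=c_\alpha\exp\big(-(1-|x|^2)^{-\alpha}\big)\mathbf 1_{B(0,1)}(x),\qquad\sigma:=\frac\alpha{1+\alpha},
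$$

where $c_\alpha$ normalizes the integral. The case $\alpha=1$ is the standard bump function. We claim that, for large $r$,

$$
e^{-Cr^\sigma}\le\Phi(r)\le e^{-cr^\sigma}. \tag{5.3}
$$

The upper bound expresses the classical fact that $\phi^{(\alpha)}$ belongs to the Gevrey class of order $1/\sigma$.

For the lower bound, put $V(z):=\int\phi^{(\alpha)}(x)e^{iz(1-x_1)}\,dx$. This function is holomorphic and bounded by 1 in the upper half-plane, and $|V(s)|\le\Phi(|s|)$ for real $s$. The set $\{|s|\ge r\}$ has harmonic measure $1/2$ at $ir$, so $V(ir)\le\Phi(r)^{1/2}$. Now let $\delta:=r^{-1/(1+\alpha)}$. Integrating only over the ball of radius $\delta/2$ centered at $(1-\delta,0,\dots,0)$ gives $V(ir)\ge e^{-Cr^\sigma}$. This proves (5.3).

By (5.3), every $\phi^{(\alpha)}$ satisfies (F), so Theorems 3.1 and 5.1 apply to it. If $\alpha<\beta$, Theorem 5.3 shows that nontangential convergence for $\phi^{(\alpha)}$ implies nontangential convergence for $\phi^{(\beta)}$ almost everywhere. The converse fails as badly as possible. By Proposition 4.6 and Theorem 3.1, there is a distribution whose $\phi^{(\beta)}$-means converge nontangentially almost everywhere, while its $\phi^{(\alpha)}$-means are unbounded in every cone $\Gamma^1(x)$.

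On the line, the mollifier defined by

$$
\widehat\phi(\xi)=\prod_{k\ge1}\frac{\sin(2^{-k}\xi)}{2^{-k}\xi}
$$

satisfies (F) with $K=2$.

In the other direction, iterating (F) gives $\Phi(r)\le Ce^{-c(\log r)^2}$ for some $c>0$. So the Calderón–Stein theorem fails for every mollifier, isotropic or not, whose Fourier transform admits no such bound.

## References

[1] D. L. Burkholder and R. F. Gundy, Distribution function inequalities for the area integral, Studia Math. 44 (1972), 527–544.

[2] A. P. Calderón, On the behaviour of harmonic functions at the boundary, Trans. Amer. Math. Soc. 68 (1950), 47–54; On a theorem of Marcinkiewicz and Zygmund, ibid., 55–61.

[3] M. Carlsson, Fatou-type theorems for general approximate identities, Math. Scand. 102 (2008), 231–252.

[4] D.-C. Chang, S. Wang, D. Yang and Y. Zhang, Littlewood–Paley characterizations of Hardy-type spaces associated with ball quasi-Banach function spaces, arXiv:1911.04953.

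[5] R. R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304–335.

[6] J. M. Conde Alonso, E. Lorist and G. Rey, Cancellative sparse domination, arXiv:2603.08446.

[7] B. E. J. Dahlberg, D. S. Jerison and C. E. Kenig, Area integral estimates for elliptic differential operators with non-smooth coefficients, Ark. Mat. 22 (1984), 97–108.

[8] F. Di Plinio, Percentile oscillations and the intrinsic square function, arXiv:2611.01687.

[9] C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137–193.

[10] M. J. González, P. Koskela, J. G. Llorente and A. Nicolau, Distributional inequalities for non-harmonic functions, Indiana Univ. Math. J. 52 (2003), 191–226.

[11] L. Hörmander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

[12] G. A. Karagulyan and M. H. Safaryan, On generalizations of Fatou's theorem for the integrals with general kernels, arXiv:1310.8061.

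[13] P. Koosis, The Logarithmic Integral I, Cambridge University Press, 1988.

[14] V. S. Rychkov, Littlewood–Paley theory and function spaces with $A_p^{\rm loc}$ weights, Math. Nachr. 224 (2001), 145–180.

[15] Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1–102.

[16] E. M. Stein, On the theory of harmonic functions of several variables II. Behavior near the boundary, Acta Math. 106 (1961), 137–174.

[17] E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.

[18] E. M. Stein and A. Zygmund, On the differentiability of functions, Studia Math. 23 (1964), 247–283.

[19] S. Wang, D. Yang, W. Yuan and Y. Zhang, Weak Hardy-type spaces associated with ball quasi-Banach function spaces II: Littlewood–Paley characterizations and real interpolation, arXiv:1906.03653.

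[20] M. Wilson, Weighted Littlewood–Paley Theory and Exponential-Square Integrability, Lecture Notes in Math. 1924, Springer, 2008.

[21] Y. Zhang, D. Yang, W. Yuan and S. Wang, Weak Hardy-type spaces associated with ball quasi-Banach function spaces I: Decompositions with applications to boundedness of Calderón–Zygmund operators, Sci. China Math. 64 (2021), 2007–2064.
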